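\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Le}{\mathcal L}
\newcommand{\B}{\mathbf B}
\newcommand{\pae}{\partial^{\mathrm e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A characterization of rigidity]{A characterization of rigidity for the
P\'olya--Szeg\H{o} inequality under circular and spherical rearrangement}
\author{Claude}
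\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for all extremals of the
P\'olya--Szeg\H{o} inequality in a symmetric domain to be symmetric. The
rearrangement may act on circles or on spheres of any dimension, and the
integrand need not be strictly convex. For strictly convex integrands we also
determine all extremals, in every domain.
\end{abstract}

\maketitle

\section{Introduction}

A rearrangement inequality shows that a variational problem has a symmetric
minimizer. To conclude that every minimizer is symmetric one needs
\emph{rigidity}: equality should hold only for rotations of the rearranged
function. Cagnetti, Domazakis, Perugini and Seuffert \cite{CDPS} recently proved
a general P\'olya--Szeg\H{o} inequality for the circular rearrangement, and found
a sufficient condition for rigidity when the integrand is strictly convex. We
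improve their results in four ways.

\begin{enumerate}
\item We give a condition that is \emph{necessary and sufficient} for rigidity,
with no additional assumption on the distribution function
(Theorem~\ref{t:rigid}). It rests on a description of all extremals
(Theorem~\ref{t:ext}). The condition of \cite{CDPS} is not necessary, even for
smooth functions (Example~\ref{ex:smooth}).

\item When the rearranged function has a $C^{1,1}$ profile, we obtain an
elementary criterion in terms of its critical set (Theorem~\ref{t:smooth}).

\item We remove strict convexity. Rigidity is characterized for all convex
integrands in our class, including the total variation
(Theorem~\ref{t:general}).

\item The inequality and all of these results hold for the rearrangement on
spheres of any dimension. This includes the spherical rearrangement, which is
left for future work in \cite{CDPS}.
\end{enumerate}

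We fix the setting in Section~\ref{s:setting} and review earlier work in
Section~\ref{s:art}. The results are stated in
Sections~\ref{s:ineq}--\ref{s:general} and illustrated in
Section~\ref{s:comments}.

\subsection{Circular and spherical rearrangement}\label{s:setting}
Let $1\le k\le n-1$ and $N=n-k$. Points of $\R^n$ are written as $(r\omega,y)$,
with $\omega\in\Sp:=\Sp^k$ and $y\in\R^{N-1}$. We disregard $\{r=0\}$ and use the
coordinates $(z,\omega)$, where $z=(r,y)\in\R^N$. Let $\lambda=\Ha^k\mres\Sp$, let
$\dist$ be the geodesic distance on $\Sp$, and let $\B_\theta(q)$ be the open cap
with centre $q$ and radius $\theta$. We set $V(\theta)=\lambda(\B_\theta(q))$, so
that $V'(\theta)=c_k\sin^{k-1}\theta$ with $c_k=\Ha^{k-1}(\Sp^{k-1})$.

For an open set $\Omega\subset\R^n$, define
\[
\Omega_z=\{\omega:(r\omega,y)\in\Omega\},\quad
U=\{z:\Omega_z\ne\emptyset\},\quad
\beta(z)=V^{-1}(\lambda(\Omega_z)),\quad Q=U\times\R .
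\]
Points of $Q$ are denoted by $w=(z,t)$. We call $\Omega$ \emph{symmetric} if
$\Omega_z=\B_{\beta(z)}(e_1)$ up to a null set, for a.e.\ $z$. The rotationally
invariant set $U\times\Sp$ is an example.

\begin{definition}
The class $W^{1,1}_{0,\tau}(\Omega)$ consists of the functions
$u\in W^{1,1}_\loc(U\times\Sp)$ that vanish a.e.\ outside $\Omega$ and are
nonnegative a.e.\ on $\{\beta<\pi\}\times\Sp$.
\end{definition}

For $k=1$ this is the class of \cite{CDPS}, with each function identified with
its extension by zero. The level sets and the distribution of a real Borel
function $u$ on $U\times\Sp$ are
\[
E_w=\{\omega:u(z,\omega)>t\},\qquad \mu(w)=\lambda(E_w).
\]
Throughout the paper $\mu$ is \emph{admissible}, that is, it is the distribution
of some function in $W^{1,1}_{0,\tau}(\Omega)$. A function is
\emph{$\mu$-distributed} if its distribution equals $\mu$ a.e. We put
\[
\alpha=V^{-1}(\mu),\qquad v(z,\theta)=\inf\{t:\alpha(z,t)\le\theta\},\qquad
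v_\mu(z,\omega)=v(z,\dist(\omega,e_1)).
\]
The function $v_\mu$ is the circular rearrangement if $k=1$ and the spherical
rearrangement if $k=n-1$. We call $v$ its \emph{profile}. Denoting the approximate
lower and upper limits of $\alpha$ by $\alpha^\wedge$ and $\alpha^\vee$, we set
\[
G=\{0<\alpha<\pi\},\qquad G^*=\{w\in Q:0<\alpha^\wedge\le\alpha^\vee<\pi\}.
\]
These sets differ by a null set. A Borel set $F\subset G$ is \emph{nontrivial} if
both $F$ and $G\setminus F$ have positive measure.

\begin{definition}
The class $\mathscr F$ consists of the Borel functions
$f:Q\times\R^N\times[0,\infty)\to[0,\infty)$ such that, for a.e.\ $w$, the map
$(\xi,s)\mapsto f(w,\xi,s)$ is convex and is nondecreasing in $s$. We write
$f\in\mathscr F'$ if this map is also strictly convex for a.e.\ $w$.
\end{definition}

For a Borel set $B\subset Q$ let
\[
\mathcal J(u;B)=\int_{\{(z,u)\in B\}}f(z,u,\nabla_zu,|\nabla_\omega u|)\,dz\,d\lambda,
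\qquad \mathcal J(u)=\mathcal J(u;Q).
\]
The functionals of \cite{CDPS} are those with $k=1$ and
$f=r\,a(w)f_0(\xi_r,s/r,\xi_y)$, where $a\ge0$ is bounded and $f_0\ge 0$ is convex
and even in its second variable. When $\mathcal J(v_\mu)<\infty$, the set of
extremals is
\[
\mathcal E(\mu,\Omega)=\{u\in W^{1,1}_{0,\tau}(\Omega):
u\text{ is $\mu$-distributed and }\mathcal J(u)=\mathcal J(v_\mu)\}.
\]
We say that \emph{rigidity holds in $\Omega$} if every
$u\in\mathcal E(\mu,\Omega)$ is a.e.\ equal to $v_\mu(z,R\omega)$ for some
$R\in O(k+1)$.

\subsection{State of the art}\label{s:art}
For the Schwarz rearrangement, Brothers and Ziemer \cite{BZ} proved rigidity when
the rearranged function has almost no critical points at intermediate heights.
Cagnetti has shown that this condition is also necessary, see
\cite[Section~1.1]{CDPS}. Burchard and Ferone \cite{BF} bounded the asymmetry of
an extremal by the measure of its critical set, and Cianchi and Fusco \cite{CF}
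studied the role of strict convexity.

For circular and spherical rearrangements and the usual integrands, the
inequality itself is well known \cite{Polya,Kawohl,SW}. Kawohl \cite{Kawohl} also
proved rigidity for analytic functions in planar annuli. The strongest rigidity
result known to us is \cite[Theorem~1.18]{CDPS}. It concerns $k=1$, $a>0$ and
strictly convex $f_0$. It gives rigidity if the Cantor part $D^c\alpha$ is
concentrated on a Borel set $K_0$ such that
\begin{equation}\label{old}
\{\alpha^\wedge=0\}\cup\{\alpha^\vee=\pi\}\cup S_\alpha\cup K_0
\quad\text{does not essentially disconnect }G .
\end{equation}
Here $S_\alpha=\{\alpha^\wedge<\alpha^\vee\}$. Writing $\pae$ for the essential
boundary, \eqref{old} means that
$\Ha^N((G^*\cap\pae F)\setminus(S_\alpha\cup K_0))>0$ for every nontrivial $F$.

More is known for perimeter inequalities. The extremals of Steiner's inequality
are described in \cite[Theorem~1.9]{CCDM}: the derivative of the barycentre of the
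slices is controlled by the singular derivative of their length. That result is
the model for Theorem~\ref{t:ext}. The same paper characterizes rigidity in
several classes, and shows that the size of the jumps matters. Perugini
\cite{Per24} characterized rigidity for Steiner's inequality over suitable open
connected sets through a pseudodistance, of which the quantity $L_{ij}$ below is
a discrete relative. For spherical and circular symmetrization of sets, see
\cite{CPS,Per23}. As in \cite{CPS,CDPS}, we recover the centre of a cap from its
first moment.

\subsection{The inequality and its extremals}\label{s:ineq}

\begin{theorem}\label{t:ineq}
Let $\Omega$ be open, $\mu$ admissible and $f\in\mathscr F$. Then
$v_\mu\in W^{1,1}_\loc(U\times\Sp)$, and $\mathcal J(v_\mu;B)\le\mathcal J(u;B)$
for every $\mu$-distributed $u\in W^{1,1}_\loc(U\times\Sp)$ and every Borel set
$B\subset Q$.
\end{theorem}

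We denote by $BV_*(G)$ the class of bounded Borel functions $b$ on $G$ which, for
every $\delta>0$, agree a.e.\ on $\{\delta<\alpha<\pi-\delta\}$ with a function in
$BV_\loc(Q)$. Such a function has a derivative $Db=\nabla b\,\Le+D^sb$ on $G^*$,
where $\Le$ is Lebesgue measure, and $\alpha\in BV_*(G)$. See
Section~\ref{s:BVstar} for details.

\begin{theorem}\label{t:ext}
Let $\Omega$ be open, $\mu$ admissible, $f\in\mathscr F'$ and
$\mathcal J(v_\mu)<\infty$. The relation
\begin{equation}\label{caps}
E_w=\B_{\alpha(w)}(p(w))\quad\text{up to a $\lambda$-null set, for a.e.\ }w\in G,
\end{equation}
defines a bijection, modulo equality a.e., between $\mathcal E(\mu,\Omega)$ and the
Borel maps $p:G\to\Sp$ such that:
\begin{itemize}
\item[(i)] for every $e\in\Sp$, $\dist(p,e)\in BV_*(G)$ and
$|D\dist(p,e)|\le|D^s\alpha|$ on $G^*$;
\item[(ii)] $\lambda(\B_{\alpha(w)}(p(w))\setminus\Omega_z)=0$ for a.e.\ $w\in G$.
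\end{itemize}
\end{theorem}

\subsection{Rigidity}
Condition \eqref{old} records where $D^s\alpha$ is concentrated. The exact
condition also takes its size into account. We use the convention
$0\cdot\infty=0$.

\begin{theorem}\label{t:rigid}
Let $\mu$ be admissible, $f\in\mathscr F'$ and $\mathcal J(v_\mu)<\infty$.

\emph{(a)} Rigidity holds in $U\times\Sp$ if and only if there is a Borel function
$\rho:G^*\to[0,\infty]$ such that
\begin{equation}\label{new}
\int_{G^*}\rho\,d|D^s\alpha|<\infty,\qquad
\int_{G^*\cap\pae F}\rho\,d\Ha^N=\infty\quad\text{for every nontrivial }F.
\end{equation}
In this case rigidity holds in every open set $\Omega$ for which $\mu$ is
admissible.

\emph{(b)} Let $\Omega$ be symmetric. On $G$, set $\kappa=\beta-\alpha$ where
$\beta<\pi$, and $\kappa=\pi$ where $\beta=\pi$. Rigidity holds in $\Omega$ if and
only if there are Borel functions $\rho:G^*\to[0,\infty]$ and
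$\gamma:G\to[0,\infty]$ such that
\begin{gather*}
\int_{G^*}\rho\,d|D^s\alpha|+\int_G\gamma\kappa\,dw<\infty,\\
\int_{G^*\cap\pae F}\rho\,d\Ha^N+\int_F\gamma\,dw=\infty
\quad\text{for every nontrivial }F .
\end{gather*}
\end{theorem}

Condition \eqref{old} is the case of \eqref{new} in which $\rho=0$ on
$S_\alpha\cup K_0$ and $\rho=\infty$ elsewhere. In the language of Fuglede
\cite{Fug}, \eqref{new} says that the interfaces $G^*\cap\pae F$ form a family of
zero $1$-modulus with respect to $|D^s\alpha|$. In (b), $\kappa$ is the angle by
which a level set of $v_\mu$ can move before it leaves $\Omega$.

For regular profiles the criterion becomes explicit. Suppose that
$v\in C^{1,1}_\loc(U\times(0,\pi))$, and let $O_1,O_2,\dots$ be the connected
components of the open set $O=\{\partial_\theta v<0\}$. With
$\inf\emptyset=\infty$, define
\begin{align*}
\ell_{ij}&=\inf\{|\theta-\theta'|:(z,\theta)\in O_i,\ (z,\theta')\in O_j
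\text{ for some }z\},\\
L_{ij}&=\inf\{\ell_{i_0i_1}+\dots+\ell_{i_{l-1}i_l}:l\ge1,\ i_0=i,\ i_l=j\}.
\end{align*}
Let $\kappa_i$ be the essential infimum of $\kappa(z,v(z,\theta))$ on $O_i$.

\begin{theorem}\label{t:smooth}
Let $\mu$ be admissible, $f\in\mathscr F'$, $\mathcal J(v_\mu)<\infty$ and
$v\in C^{1,1}_\loc(U\times(0,\pi))$. The extremals in $U\times\Sp$ are in bijection
with the families of points $p_i\in\Sp$ such that $\dist(p_i,p_j)\le L_{ij}$.
Rigidity holds in $U\times\Sp$ if and only if $L_{ij}=0$ for all $i,j$. It holds in
a symmetric set $\Omega$ if and only if either $L_{ij}=0$ for all $i,j$, or
$\inf_j(L_{ij}+\kappa_j)=0$ for all $i$.
\end{theorem}

\subsection{Rigidity without strict convexity}\label{s:general}
For $f\in\mathscr F$ consider the convex function on $\R^N\times\R$ given by
\[
\Phi_w(\xi,-s)=s\,f(w,\xi/s,1/s)\ \text{ if }s>0,\qquad
\Phi_w(\xi,-s)=\infty\ \text{ if }s\le0 .
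\]
We shall see that $\partial_t\alpha<0$ a.e.\ in $G$. The lack of strict convexity
at the gradient of $v_\mu$ is measured by the symmetric convex sets
\[
K(w)=\{\eta\in\R^{N+1}:
\Phi_w(\nabla\alpha+\eta)+\Phi_w(\nabla\alpha-\eta)=2\Phi_w(\nabla\alpha)\}.
\]
Let $L^1_\mu$ be the class of measurable $\Lambda:G\to[0,\infty]$ such that
$V'(\alpha)\Lambda$ is integrable on $G\cap(A\times\R)$ for every compact
$A\subset U$. Put $K_\Lambda(w)=\{\eta\in K(w):|\eta|\le\Lambda(w)\}$.

The weight $\rho$ must now be allowed to depend on a direction. A \emph{weight
pair} consists of Borel functions $\rho:G^*\times\R^{N+1}\to[0,\infty]$ and
$\gamma:G\to[0,\infty]$, with $\rho(w,s\eta)=|s|\rho(w,\eta)$ for $s\in\R$. We write
$\rho(w,Db)$ for the measure $\rho(w,dDb/d|Db|)\,|Db|$. For nonnegative
$b\in BV_*(G)$ and $\Lambda\in L^1_\mu$, set
\begin{align*}
\mathcal P_{\rho,\gamma}(b)&=\int_{G^*}\rho(w,Db)+\int_G\gamma b\,dw,\\
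\mathcal C_\Lambda(\rho,\gamma)&=\int_{G^*}\rho(w,D^s\alpha)
+\int_G\Big(\sup_{\eta\in K_\Lambda(w)}\rho(w,\eta)+\gamma\kappa\Big)\,dw .
\end{align*}
The supremum is Lebesgue measurable, since projections of Borel sets are.

\begin{theorem}\label{t:general}
Let $\Omega$ be symmetric, $\mu$ admissible, $f\in\mathscr F$ and
$\mathcal J(v_\mu)<\infty$. Rigidity holds in $\Omega$ if and only if, for every
$\Lambda\in L^1_\mu$, there is a weight pair such that
\begin{equation}\label{gen}
\mathcal C_\Lambda(\rho,\gamma)<\infty,\qquad
\mathcal P_{\rho,\gamma}(\chi_F)=\infty\quad
\text{for every nontrivial $F$ with }\chi_F\in BV_*(G).
\end{equation}
\end{theorem}

If $f$ grows at least linearly in $\xi$, one can dispense with $\Lambda$ and use $K$
in place of $K_\Lambda$ (Remark~\ref{r:coercive}). An equivalent criterion without
weights is given in Proposition~\ref{p:scalar}.

\subsection{Comments on the statements}\label{s:comments}
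The sets that appear in \eqref{old}, taken up to $\Ha^N$-null sets, do not
determine whether rigidity holds.

\begin{example}\label{ex:smooth}
Consider the Dirichlet integral in $\Omega=\{1<|x|<3\}$, with $k=n-1$. Let
$\psi\in C^\infty(\R)$ vanish on $(-\infty,0]$ and satisfy $\psi'>0$ on
$(0,\infty)$. For $0\le c\le 1/4$ put $\varepsilon(r)=c+(r-2)^2/2$ and
\[
v(r,\theta)=\frac{\psi(\cos\theta-\varepsilon(r))-\psi(-\cos\theta-\varepsilon(r))}
{\psi(1-\varepsilon(r))}.
\]
Then $v_\mu\in C^\infty(\overline\Omega)$. For every $c$ we have
$G^*=(1,3)\times(-1,1)$ and $D^c\alpha=0$, and $S_\alpha$ is the segment $\{t=0\}$
with at most one point removed. So \eqref{old} always fails. The set $O$ has two
components, and $L_{12}=2\arcsin c$. By Theorem~\ref{t:smooth}, rigidity holds if
and only if $c=0$.
\end{example}

Strict convexity is not necessary for rigidity either.

\begin{example}
Let $n=2$, $\Omega=\{|x|<R\}$ with $0<R\le\infty$, $v_\mu=x_1$, and
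$\mathcal J(u)=\int_\Omega e^{-|x|}|\nabla u|\,dx$. Here $G^*=\{|t|<r<R\}$,
$\alpha=\arccos(t/r)$, and
\[
K(r,t)=\{(0,\eta_t):|\eta_t|<(r^2-t^2)^{-1/2}\}.
\]
The functions $b$ in Proposition~\ref{p:scalar} therefore depend only on $t$, are
locally absolutely continuous, and satisfy $|b'|\le(R^2-t^2)^{-1/2}$. If $R=\infty$
they are constant, and rigidity holds. If $R<\infty$, the function $b=1+t/(2R)$
shows that rigidity fails.
\end{example}

Finally, we comment on the domain.

\begin{example}
Let $n=2$, and let $\Omega$ be the union of the discs of radius $1/2$ centred at
$(2,0)$ and $(4,0)$. Let $v_\mu$ be the distance from $\R^2\setminus\Omega$, and
consider the Dirichlet integral. By Theorem~\ref{t:ext}, $p$ is constant on each of
the two components of $G^*$, and (ii) forces $p=e_1$. Thus rigidity holds in
$\Omega$, although it fails in $U\times\Sp$. This is why $\gamma$ is needed in
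Theorem~\ref{t:rigid}(b).

If one disc is rotated about the origin, $\mu$ and $\beta$ do not change, but
rigidity fails. Hence no criterion in terms of $f$, $\mu$ and $\beta$ can cover all
nonsymmetric domains. For such a domain we do not claim a necessary and
sufficient condition in terms of weights. For $f\in\mathscr F'$ the exact answer
is the one in Theorem~\ref{t:ext}.
\end{example}

Section~\ref{s:prelim} collects standard facts. In Section~\ref{s:caps} we
describe the Sobolev functions whose level sets are caps, and compute their
energy. Theorems~\ref{t:ineq} and~\ref{t:ext} are proved in Section~\ref{s:PS},
and the three rigidity theorems in Section~\ref{s:rigidity}.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{Sets in the sphere}
For $0<\theta'\le\theta<\pi$ we have
\begin{equation}\label{nest}
\B_{\theta'}(q')\subset\B_\theta(q)\iff\dist(q,q')\le\theta-\theta',
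\end{equation}
and the same holds for inclusion up to a null set.

Let $d\zeta$ be the normalized measure $\Ha^{k-1}$ on $\{\zeta\in\Sp:\zeta\perp q\}$.
The boundary of $\B_\theta(q)$ is parametrized by
$\omega_\zeta=q\cos\theta+\zeta\sin\theta$. If $(\theta,q)$ moves with velocity
$(\dot\theta,\dot q)$, the normal velocity of this boundary at $\omega_\zeta$ is
$\dot\theta+\zeta\cdot\dot q$. Hence, for $\varphi\in C^1(\Sp)$, the function
$(\theta,q)\mapsto\int_{\B_\theta(q)}\varphi\,d\lambda$ is of class $C^1$ on
$(0,\pi)\times\Sp$, with differential
\begin{equation}\label{firstvar}
(\dot\theta,\dot q)\longmapsto
V'(\theta)\int\varphi(\omega_\zeta)(\dot\theta+\zeta\cdot\dot q)\,d\zeta .
\end{equation}

Let $E\subset\Sp$ satisfy $\lambda(E)=V(\theta)$ with $0<\theta<\pi$. The
isoperimetric inequality on the sphere (see, for instance, \cite{BDF}) states that
\begin{equation}\label{iso}
P(E)\ge V'(\theta),\quad\text{with equality only if $E$ is equivalent to a cap.}
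\end{equation}
We have $\int_{\B_\theta(q)}\omega\,d\lambda=h(\theta)q$, where
$h(\theta)=c_k\sin^k\theta/k$ and $h'=V'\cos\theta$. Among sets of measure
$V(\theta)$, the cap $\B_\theta(q)$ is the only maximizer of
$\int_E\omega\cdot q\,d\lambda$. Thus
\[
\mathfrak g(E):=h(\theta)-\Big|\int_E\omega\,d\lambda\Big|
\]
vanishes only when $E$ is equivalent to a cap, and
\begin{equation}\label{gbound}
0\le\mathfrak g(E)\le\min\{c_k,\ \lambda(E\Delta\B_\theta(e_1))\}.
\end{equation}

\begin{lemma}\label{l:gap}
For every $\delta>0$ there is $\varepsilon_0\in(0,1)$, depending only on $\delta$
and $k$, such that $\mathfrak g(E)\ge\delta$ implies
$(1-\varepsilon_0)P(E)\ge V'(\theta)$.
\end{lemma}

\begin{proof}
Otherwise there are sets $E_i$ with $\mathfrak g(E_i)\ge\delta$ and
$P(E_i)/V'(\theta_i)\to1$. Their perimeters are bounded, so a subsequence converges
in $L^1$ to a set $E$ of measure $V(\theta)$ with
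$h(\theta)\ge\mathfrak g(E)\ge\delta$. Then $0<\theta<\pi$, $P(E)\le V'(\theta)$, and
$E$ is not a cap. This contradicts \eqref{iso}.
\end{proof}

\subsection{$BV$ functions}
We refer to \cite{AFP} for the compactness theorem, the coarea formula and the
chain rule. The set of density points of $A$ in $Q$ is $A^{(1)}$. The symbols
$\nabla g$ and $\partial_tg$ denote approximate derivatives. If $L$ is a real
Lipschitz function, then $|D(L\circ g)|\le\operatorname{Lip}(L)|Dg|$. We also use
the following facts.

\emph{Locality.} If $g_1,g_2\in BV_\loc(Q)$ agree a.e.\ on $A$, then $Dg_1=Dg_2$ on
$A^{(1)}$. This follows from the coarea formula, because no set
$\pae\{g_1-g_2>s\}$ meets $A^{(1)}$.

\emph{Slicing} \cite[Section~3.11]{AFP}. For $g\in BV_\loc(Q)$ we have
$|D_tg|=dz\otimes|Dg(z,\cdot)|$. Suppose that $A$ has locally finite perimeter in
$Q$ and that its sections $A_z\subset\R$ are intervals. Then $(A^{(1)})_z$ is the
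interior of $A_z$ for a.e.\ $z$, by \cite[Theorem~3.108]{AFP}.

\emph{Alberti's rank-one theorem} \cite{Alb}. If $g\in BV_\loc(Q;\R^2)$, the matrix
$dD^sg/d|D^sg|$ has rank one $|D^sg|$-a.e.

\emph{Federer's criterion} \cite[4.5.11]{Fed}. If $\Ha^N\mres\pae A$ is locally
finite in $Q$, then $A$ has locally finite perimeter in $Q$.

\section{Functions whose level sets are caps}\label{s:caps}

\subsection{Properties of $\mu$}
When $k\ge2$, the set $\{\nabla_\omega u=0\}$ may contribute to the absolutely
continuous part of $D\mu$. This is the difficulty pointed out in \cite{CDPS}. We
avoid it by disintegrating the whole measure $dz\,d\lambda$ along the level sets of
$u$, critical points included.

Let $u$ be a $\mu$-distributed Borel function, and let $m$ be the image of
$dz\,d\lambda$ under $(z,\omega)\mapsto(z,u(z,\omega))$. By the disintegration
theorem there are probability measures $\lambda_w$ on $\Sp$ such that
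\begin{equation}\label{disint}
\int_{U\times\Sp}\Psi(z,u(z,\omega),\omega)\,dz\,d\lambda
=\int_Q\int_\Sp\Psi(w,\omega)\,d\lambda_w(\omega)\,dm(w)
\end{equation}
for every Borel $\Psi\ge0$. For $\varphi\in C(\Sp)$ put
$M_\varphi(w)=\int_{E_w}\varphi\,d\lambda$. Fubini's theorem gives
\begin{equation}\label{Dt}
D_tM_\varphi=-\Big(\int\varphi\,d\lambda_w\Big)m .
\end{equation}
In particular $m=-D_t\mu$ depends only on $\mu$. Its singular part is denoted by
$m^s$.

\begin{lemma}\label{l:mom}
We have $\mu\in BV_\loc(Q)$, $D\mu=(W,-1)m$ for a Borel map $W:Q\to\R^N$, and
$\partial_t\alpha<0$ a.e.\ in $G$. Let $u\in W^{1,1}_\loc(U\times\Sp)$ be
$\mu$-distributed, let $\varphi\in C(\Sp)$, and set
$\nu_w=|\partial_t\alpha(w)|\lambda_w$. Then $M_\varphi\in BV_\loc(Q)$,
$|DM_\varphi|\ll m$, and the following hold.
\begin{itemize}
\item[(i)] For a.e.\ $w\in G$,
\begin{gather}
\nabla M_\varphi(w)=V'(\alpha)\int\varphi\,(\nabla_zu,-1)\,d\nu_w,\label{acM}\\
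V'(\alpha)\,|\nabla_\omega u|\,\nu_w=\Ha^{k-1}\mres\partial^*E_w .\label{coarea}
\end{gather}
\item[(ii)] For $m^s$-a.e.\ $w$, we have $\nabla_\omega u=0$ and $\nabla_zu=W(w)$
$\lambda_w$-a.e. In particular
$D^sM_\varphi=(\int\varphi\,d\lambda_w)D^s\mu$.
\item[(iii)] The functions $\int|(\nabla_zu,-1)|\,d\nu_w$, $|\nabla\alpha|$ and $1$
belong to $L^1_\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
A function $u$ as in the statement exists because $\mu$ is admissible. Let
$\psi\in C^\infty_c(Q)$ and $\hat\psi(z,t)=\int_{-\infty}^t\psi(z,s)\,ds$. The
$z$-gradient of $\varphi(\omega)\hat\psi(z,u)$ has zero integral, so
\[
\int_QM_\varphi\nabla_z\psi\,dw=\int\varphi\,(\nabla_z\hat\psi)(z,u)\,dz\,d\lambda
=-\int\varphi\,\psi(z,u)\nabla_zu\,dz\,d\lambda .
\]
Together with \eqref{Dt}, this gives
\begin{equation}\label{DM}
DM_\varphi=\Big(\int\varphi\,(\nabla_zu,-1)\,d\lambda_w\Big)m .
\end{equation}
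For $\varphi=1$ we get $D\mu=(W,-1)m$ with $W=\int\nabla_zu\,d\lambda_w$. The coarea
formula on $\Sp$ gives
\[
\Big(\int\varphi\,|\nabla_\omega u|\,d\lambda_w\Big)m
=\Big(\int_{\partial^*E_w}\varphi\,d\Ha^{k-1}\Big)\Le .
\]
Take $\varphi=1$ here. By \eqref{iso}, the density $-\partial_t\mu$ of $m$ is
positive a.e.\ in $G$. Moreover $\int|\nabla_\omega u|\,d\lambda_w=0$ for
$m^s$-a.e.\ $w$. Since $\nabla\mu=V'(\alpha)\nabla\alpha$ a.e.\ in $G$, we obtain (i)
by letting $\varphi$ range over a countable dense set.

Next apply the rank-one theorem to $(\mu,M_\varphi)$. By \eqref{DM}, the vectors
$(W,-1)$ and $\int\varphi\,(\nabla_zu,-1)\,d\lambda_w$ are parallel $m^s$-a.e. This
means that $\int\varphi\,(\nabla_zu-W)\,d\lambda_w=0$. Using a countable dense set of
$\varphi$ again, we get (ii).

Finally, (iii) follows from \eqref{disint}, because \eqref{acM}, \eqref{coarea} and
\eqref{iso} give
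\begin{equation}\label{means}
\int(\nabla_zu,-1)\,d\nu_w=\nabla\alpha,\qquad
\int|\nabla_\omega u|\,d\nu_w=\frac{P(E_w)}{V'(\alpha)}\ge1 .\qedhere
\end{equation}
\end{proof}

Write $f_u=f(w,\nabla_zu,|\nabla_\omega u|)$. Since $\nabla\mu=0$ a.e.\ outside $G$,
the lemma yields
\begin{equation}\label{energy}
\mathcal J(u;B)=\int_Bf(w,W,0)\,dm^s+\int_{B\cap G}V'(\alpha)\Big(\int f_u\,d\nu_w\Big)dw .
\end{equation}
The first term is the same for all $\mu$-distributed Sobolev functions.

\subsection{The space $BV_*(G)$}\label{s:BVstar}
We localize away from $\{\alpha=0\}$ and $\{\alpha=\pi\}$, as in \cite{CCDM,CDPS}. By
the coarea formula for $\mu$, we can fix $\delta_j\downarrow0$ so that the sets
\[
G_j=\{\delta_j<\alpha\le\pi-\delta_j\}=\{v(z,\pi-\delta_j)\le t<v(z,\delta_j)\}
\]
have locally finite perimeter in $Q$. The sets $G_j^{(1)}$ increase to $G^*$. A
bounded function $b$ belongs to $BV_*(G)$ if and only if $b\chi_{G_j}\in BV_\loc(Q)$
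for every $j$. We define $Db$ on $G_j^{(1)}$ to be $D(b\chi_{G_j})$. By locality this
is consistent and independent of the choice of $\delta_j$, and the coarea formula
holds for $Db$ on $G^*$. By \cite[Theorem~3.84]{AFP},
\begin{equation}\label{trace}
D(b\chi_{G_j})=Db\mres G_j^{(1)}+b^+D\chi_{G_j},
\end{equation}
where $b^+$ is the inner trace of $b$. On $G_j$ the function $\alpha$ is a Lipschitz
function of $\mu$, while $V$ is $c_k$-Lipschitz. Hence $\alpha\in BV_*(G)$,
$|D^s\alpha|\ll m^s$, and $|D^s\mu|\le c_k|D^s\alpha|$ on $G^*$.

\begin{lemma}\label{l:rank}
\emph{(i)} If $g\in BV_\loc(Q)$ and $|D^sg|\ll m^s$ on a Borel set $B$, then
$D^sg=(-W,1)D_t^sg$ on $B$.

\emph{(ii)} Let $b\in BV_*(G)$ and $|D^sb|\ll m^s$. Then $|D^sb|\le|D^s\alpha|$ if and
only if $|D_t^sb|\le|D_t^s\alpha|$. In this case $D^sb=\vartheta D^s\alpha$ for a
scalar function $\vartheta$ with $|\vartheta|\le1$.

\emph{(iii)} A function $b\in BV_*(G)$ satisfies $|D_tb|\le|D_t\alpha|$ if and only
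if, for a.e.\ $z$ and all $t,t'$ outside a null subset of $G_z$,
\begin{equation}\label{lip}
|b(z,t)-b(z,t')|\le|\alpha(z,t)-\alpha(z,t')| .
\end{equation}
\end{lemma}

\begin{proof}
Part (i) is the rank-one theorem for $(\mu,g)$. Applying it on $G_j^{(1)}$ to
$b\chi_{G_j}$ and $\alpha\chi_{G_j}$ gives (ii). By slicing, the inequality
$|D_tb|\le|D_t\alpha|$ means that $|Db(z,\cdot)|\le|D\alpha(z,\cdot)|$ in the interior
of the interval $G_z$, for a.e.\ $z$. Since $\alpha(z,\cdot)$ is monotone, this is
equivalent to \eqref{lip}.
\end{proof}

\subsection{The centres of the caps}
Suppose that $p:G\to\Sp$ is approximately differentiable at $w$. For a unit vector
$\zeta\perp p(w)$ we write
\[
\omega_\zeta=p\cos\alpha+\zeta\sin\alpha,\qquad
\eta_\zeta=(\xi_\zeta,-s_\zeta)=\nabla\alpha+\zeta\cdot\nabla p\in\R^N\times\R,
\]
where $\zeta\cdot\nabla p=\sum_l\zeta_l\nabla p_l$.

\begin{proposition}\label{p:caps}
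Let $p:G\to\Sp$ be Borel. There is a $\mu$-distributed
$u\in W^{1,1}_\loc(U\times\Sp)$ satisfying \eqref{caps} if and only if:
\begin{itemize}
\item[(a)] for every $e\in\Sp$, $\dist(p,e)\in BV_*(G)$ and
$|D^s\dist(p,e)|\le|D^s\alpha|$;
\item[(b)] $s_\zeta>0$ for a.e.\ $w\in G$ and a.e.\ $\zeta$;
\item[(c)] $|\nabla p|\in L^1_\mu$.
\end{itemize}
In this case
\begin{equation}\label{capenergy}
\int f_u\,d\nu_w=\int\Phi_w(\nabla\alpha+\zeta\cdot\nabla p)\,d\zeta
\qquad\text{for a.e.\ }w\in G .
\end{equation}
\end{proposition}

\begin{proof}
Since $p\cdot e=\cos\dist(p,e)$, condition (a) implies that the components of $p$
belong to $BV_*(G)$ and that $|D^sp|\le C|D^s\alpha|$. Here and below $C$ depends
only on the dimensions. If (a) and \eqref{caps} hold and $\varphi\in C^1(\Sp)$, then
\eqref{firstvar} gives
\begin{equation}\label{gradM}
\nabla M_\varphi=V'(\alpha)\int\varphi(\omega_\zeta)\,\eta_\zeta\,d\zeta
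\qquad\text{a.e.\ in }G .
\end{equation}

\medskip\noindent\textbf{Step 1:} We prove necessity and \eqref{capenergy}.
By Lemma~\ref{l:mom}, the map $M(w)=\int_{E_w}\omega\,d\lambda$ is in $BV_\loc$ and
$|DM|\ll m$. On $G_j$ we have $M=h(\alpha)p$ with $h(\alpha)$ bounded away from zero,
so there $b=\dist(p,e)$ is a Lipschitz function of $M$. Hence $b\in BV_*(G)$ and
$|D^sb|\ll m^s$. The level sets of $u(z,\cdot)$ are nested, so \eqref{nest} gives
\eqref{lip}. Now (a) follows from Lemma~\ref{l:rank}.

Compare \eqref{gradM} with \eqref{acM} for a countable dense set of $\varphi$, and
use \eqref{coarea}. Identifying $\zeta$ with $\omega_\zeta$, we obtain for a.e.\
$w\in G$ the identity
\[
(\nabla_zu,\,1,\,|\nabla_\omega u|)\,\nu_w=(\xi_\zeta,\,s_\zeta,\,1)\,d\zeta
\]
between measures on $\Sp$. Thus $\nu_w=s_\zeta\,d\zeta$, and for a.e.\ $\zeta$ we have
$s_\zeta>0$, $\nabla_zu=\xi_\zeta/s_\zeta$ and $|\nabla_\omega u|=1/s_\zeta$. This
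proves (b) and \eqref{capenergy}. Since $2\zeta\cdot\nabla p=\eta_\zeta-\eta_{-\zeta}$
and $p\cdot\nabla p=0$, we also have
\[
|\nabla p|\le C\int|\eta_\zeta|\,d\zeta=C\int|(\nabla_zu,-1)|\,d\nu_w .
\]
So (c) follows from Lemma~\ref{l:mom}(iii).

\medskip\noindent\textbf{Step 2:} Assuming (a)--(c), we construct $u$.
By (b), $|\partial_tp|\le|\partial_t\alpha|$ a.e. Together with (a) and
Lemma~\ref{l:rank}, this shows that $\dist(p,e)$ satisfies \eqref{lip} for every
$e$. Taking $e$ in a countable dense set, we get
\[
\dist(p(z,t),p(z,t'))\le|\alpha(z,t)-\alpha(z,t')|
\]
for a.e.\ $z$ and all $t,t'$ outside a null subset of $G_z$. Define
$E_w=\B_{\alpha(w)}(p(w))$ on $G$, $E_w=\emptyset$ where $\alpha=0$, and $E_w=\Sp$
where $\alpha=\pi$. By \eqref{nest}, for a.e.\ $z$ these sets decrease in $t$ outside
a null set. Therefore
\[
u(z,\omega)=\int_\R\big(\chi_{E_{(z,t)}}(\omega)-\chi_{(-\infty,0)}(t)\big)\,dt
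\]
has the $E_w$ as level sets, up to null sets. It is $\mu$-distributed. Hence it is
finite a.e.\ and belongs to $L^1_\loc(U\times\Sp)$, and \eqref{disint} and \eqref{Dt}
apply to it.

\medskip\noindent\textbf{Step 3:} For $\varphi\in C^1(\Sp)$ with $|\varphi|\le1$, we
show that $M_\varphi\in BV_\loc(Q)$ and
\begin{equation}\label{bound}
|DM_\varphi|\le C|D\mu|+CV'(\alpha)|\nabla p|\,\Le\mres G .
\end{equation}
The right-hand side is a Radon measure by (c). Since $M_1=\mu$, we may assume that
$\int\varphi\,d\lambda=0$. Let $H(s,q)$ be the integral of $\varphi$ over the cap with
centre $q$ and measure $s$, and let $\sigma(s)=\min\{s,\lambda(\Sp)-s\}$. Then
\[
|H|\le\sigma(s),\qquad|\partial_sH|\le1,\qquad|\nabla_qH|\le V'(V^{-1}(s)).
\]
Fix a smooth function $\psi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$. For large $i$ the functions $H_i=\psi(i\sigma(s))H$ are of class $C^1$
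and satisfy the same bounds, with $|\partial_sH_i|\le C$. Let $g_i=H_i(\mu,p)$ on $G$
and $g_i=0$ elsewhere. For large $j$, $g_i$ is a $C^1$ function of
$(\mu,p\chi_{G_j})$, so $g_i\in BV_\loc(Q)$. Moreover $g_i\to M_\varphi$ in $L^\infty$.
It suffices to prove \eqref{bound} for $g_i$.

On $G^*$ we use the chain rule. The bound for $\nabla g_i$ is immediate. The bound
for the Cantor part follows from $|D^cp|\le C|D^c\alpha|$ and
$D^c\mu=V'(\alpha^\vee)D^c\alpha$. At $\Ha^N$-a.e.\ jump point,
$\dist(p^+,p^-)\le C|\alpha^+-\alpha^-|$. Changing the two arguments of $H_i$ one at
a time, in the more favourable order, we find
\[
|g_i^+-g_i^-|\le C|\mu^+-\mu^-|
+C\min\{V'(\alpha^+),V'(\alpha^-)\}\,|\alpha^+-\alpha^-|\le C|\mu^+-\mu^-| .
\]
The last inequality holds because the minimum of $V'$ on an interval is attained
at an endpoint.

Outside $G^*$, either $\mu^\wedge=0$ or $\mu^\vee=\lambda(\Sp)$. Since
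$|g_i|\le\sigma(\mu)$, for $s>0$ we have, in $Q$,
\[
\pae\{\pm g_i>s\}\setminus G^*\subset\pae\{\mu>s\}\cup\pae\{\mu>\lambda(\Sp)-s\}.
\]
The coarea formula then gives $|Dg_i|\le4|D\mu|$ on $Q\setminus G^*$. This proves
\eqref{bound}.

\medskip\noindent\textbf{Step 4:} We show that $u$ is weakly differentiable in $z$.
Comparing \eqref{Dt} with the last component of \eqref{gradM}, we obtain
\begin{equation}\label{nuw}
|\partial_t\alpha|\,\lambda_w=s_\zeta\,d\zeta\qquad\text{for a.e.\ }w\in G .
\end{equation}
Choose a Lebesgue null Borel set on which $m^s$ is concentrated. For $w$ in this
set let $X(w,\cdot)=W(w)$. For the other $w\in G$ let
$X(w,\omega_\zeta)=\xi_\zeta/s_\zeta$ whenever this is defined. Put $X=0$ in all
remaining cases. Then
\begin{equation}\label{Dz}
D_zM_\varphi=\Big(\int\varphi\,X(w,\cdot)\,d\lambda_w\Big)m .
\end{equation}
For the absolutely continuous parts, which vanish outside $G$, this follows from
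\eqref{gradM}, \eqref{nuw} and (b). For the singular parts it follows from
\eqref{bound}, Lemma~\ref{l:rank}(i) and \eqref{Dt}.

The map $Y(z,\omega)=X(z,u(z,\omega),\omega)$ is locally integrable. Indeed, for
compact $A\subset U$,
\[
\int_{A\times\Sp}|Y|\,dz\,d\lambda\le\int_{A\times\R}|W|\,dm^s
+\int_{G\cap(A\times\R)}V'(\alpha)(|\nabla\alpha|+|\nabla p|)\,dw<\infty .
\]
Test \eqref{Dz} with $\psi(z)T'(t)$, where $\psi\in C_c^\infty(U)$,
$T'\in C_c^\infty(\R)$ and $T(0)=0$. This gives
\[
-\int T(u)\,\varphi\,\nabla_z\psi\,dz\,d\lambda=\int T'(u)\,Y\varphi\,\psi\,dz\,d\lambda .
\]
Let $0\le T'\uparrow1$. Since $\psi$ and $\varphi$ are arbitrary, $Y$ is the weak
$z$-gradient of $u$.

\medskip\noindent\textbf{Step 5:} We show that $u$ is weakly differentiable in
$\omega$. By the coarea formula on $\Sp$, the distributional $\omega$-gradient of $u$
is bounded by the measure
\[
\Gamma(Z)=\int_G\Ha^{k-1}(Z_z\cap\partial E_w)\,dw,\qquad Z\subset U\times\Sp\text{ Borel}.
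\]
This measure is locally finite because $1\in L^1_\mu$. If $Z$ is negligible, then
$\lambda_w(Z_z)=0$ for $m$-a.e.\ $w$ by \eqref{disint}. Hence $\Gamma(Z)=0$ by
\eqref{nuw} and (b). So $\Gamma$ is absolutely continuous, and
$u\in W^{1,1}_\loc(U\times\Sp)$.
\end{proof}

\begin{remark}\label{r:domain}
For a.e.\ $z$ with $\beta(z)<\pi$, admissibility gives $\alpha(z,t)=\pi$ for $t<0$
and $\alpha(z,t)\le\beta(z)$ for $t\ge0$. In particular $\kappa\ge0$ a.e. It also
follows that a $\mu$-distributed $u\in W^{1,1}_\loc(U\times\Sp)$ belongs to
$W^{1,1}_{0,\tau}(\Omega)$ if and only if $\lambda(E_w\setminus\Omega_z)=0$ for a.e.\
$w\in G$. If $\Omega$ is symmetric and \eqref{caps} holds, then by \eqref{nest} this
condition reads $\dist(p,e_1)\le\kappa$ a.e.
\end{remark}

\section{Proof of the P\'olya--Szeg\H{o} inequality and equality cases}\label{s:PS}

We use Jensen's inequality in the following form. Fix $w$ such that $f(w,\cdot,\cdot)$
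is convex and nondecreasing in its last variable. Let $\nu\ne0$ be a finite positive
measure on $\Sp$ for which $\nabla_zu$ and $|\nabla_\omega u|$ are integrable. Then
\begin{equation}\label{jensen}
\int|\nabla_\omega u|\,d\nu\ge1\quad\Longrightarrow\quad
\Phi_w\Big(\int(\nabla_zu,-1)\,d\nu\Big)\le\int f_u\,d\nu .
\end{equation}
Indeed, with $s=\nu(\Sp)$, $\xi=\int\nabla_zu\,d\nu$ and $\tau=\int|\nabla_\omega u|\,d\nu$,
\begin{equation}\label{jensen2}
\int f_u\,d\nu\ge s\,f(w,\xi/s,\tau/s)\ge s\,f(w,\xi/s,1/s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:ineq}]
The constant map $p=e_1$ satisfies (a)--(c) of Proposition~\ref{p:caps}, and the
corresponding function is $v_\mu$. Thus $v_\mu\in W^{1,1}_\loc(U\times\Sp)$, and for
$v_\mu$ the inner integral in \eqref{energy} equals $\Phi_w(\nabla\alpha)$. For any
other $u$ that integral is at least $\Phi_w(\nabla\alpha)$, by \eqref{means} and
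\eqref{jensen}.
\end{proof}

From now on $\mathcal J(v_\mu)<\infty$. The proof shows that
$\mathcal J(u)=\mathcal J(v_\mu)$ if and only if
\begin{equation}\label{eq1}
\int f_u\,d\nu_w=\Phi_w(\nabla\alpha)\qquad\text{for a.e.\ }w\in G .
\end{equation}
The set $K(w)$ is the set of minimizers of the even convex function
$\eta\mapsto\Phi_w(\nabla\alpha+\eta)+\Phi_w(\nabla\alpha-\eta)$. Suppose that $u$
satisfies \eqref{caps}. Pairing $\zeta$ with $-\zeta$ in \eqref{capenergy}, we see
that \eqref{eq1} is then equivalent to
\begin{equation}\label{eq2}
\zeta\cdot\nabla p(w)\in K(w)\qquad\text{for a.e.\ $w\in G$ and a.e.\ }\zeta .
\end{equation}

We record three properties of $K(w)$. First, every $\eta\in K(w)$ satisfies
$|\eta_t|<|\partial_t\alpha|$, because $\Phi_w(\nabla\alpha\pm\eta)$ is finite.
Second, $\frac12\overline{K(w)}\subset K(w)$, because $0$ lies in the relative
interior of any symmetric convex set. The same holds for $K_\Lambda(w)$. Third,
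$K(w)=\{0\}$ a.e.\ if $f\in\mathscr F'$. To see this, let $\eta\in K(w)$ and write
$\nabla\alpha\pm\eta=(\xi_\pm,-s_\pm)$. Strict convexity forces
$(\xi_+,1)/s_+=(\xi_-,1)/s_-$, so $\eta=0$.

\begin{proof}[Proof of Theorem~\ref{t:ext}]
Let $u\in\mathcal E(\mu,\Omega)$. A strictly convex nondecreasing function is strictly
increasing. Hence \eqref{eq1}, \eqref{jensen2} and \eqref{means} give
$P(E_w)=V'(\alpha)$ a.e.\ in $G$. By \eqref{iso}, \eqref{caps} holds with $p=M/|M|$,
where $M(w)=\int_{E_w}\omega\,d\lambda$. Now \eqref{eq2} gives $\nabla p=0$ a.e.
Condition (i) follows from Proposition~\ref{p:caps}(a), and (ii) from
Remark~\ref{r:domain}.

Conversely, (i) implies (a) and $\nabla p=0$, and therefore (b), (c) and
\eqref{eq2}. By (ii), the function given by Proposition~\ref{p:caps} belongs to
$\mathcal E(\mu,\Omega)$. Finally, $u$ and $p$ determine each other a.e.
\end{proof}

\section{Necessary and sufficient conditions for rigidity}\label{s:rigidity}

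In this section $\Omega$ is symmetric and $\mathcal J(v_\mu)<\infty$. We assume that
$G$ has positive measure, since otherwise all the statements are trivial.
``Constant'' means constant a.e.\ in $G$.

\subsection{Reduction to a scalar problem}
Let $\mathcal B$ be the set of $b\in BV_*(G)$ such that
\begin{equation}\label{B}
|D^sb|\le|D^s\alpha|,\qquad\nabla b(w)\in K(w)\ \text{a.e.},\qquad|\nabla b|\in L^1_\mu,
\end{equation}
and $0\le b\le\kappa$ a.e. For a general $f\in\mathscr F$, the level sets of an
extremal need not be caps. Nevertheless, every nonsymmetric extremal produces a
nonconstant element of $\mathcal B$.

\begin{proposition}\label{p:scalar}
Let $f\in\mathscr F$. Rigidity holds in $\Omega$ if and only if every function in
$\mathcal B$ is constant.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We show that a nonconstant $b\in\mathcal B$ violates rigidity.
Put $p=e_1\cos b+e_2\sin b$. Each $\dist(p,e)$ is a $1$-Lipschitz function of $b$.
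Each $\zeta\cdot\nabla p$ lies on the segment from $-\nabla b$ to $\nabla b$, hence in
$K(w)$. So (a)--(c) of Proposition~\ref{p:caps} and \eqref{eq2} hold. Moreover
$\dist(p,e_1)=b\le\kappa$. By Remark~\ref{r:domain} the corresponding function is in
$\mathcal E(\mu,\Omega)$. It is not a rotation of $v_\mu$, because $p$ is not constant.

\medskip
For the rest of the proof, assume that $\mathcal B$ contains only constants, and let
$u\in\mathcal E(\mu,\Omega)$.

\medskip\noindent\textbf{Step 2:} We show that $u$ satisfies \eqref{caps}.
Let $M(w)=\int_{E_w}\omega\,d\lambda$ and $g=h(\alpha)-|M|$, so that
$g(w)=\mathfrak g(E_w)$ on $G$. The function $h\circ V^{-1}$ is $1$-Lipschitz. By
Lemma~\ref{l:mom}, $g\in BV_\loc(Q)$ and
$|D^sg|\le2|D^s\mu|\le2c_k|D^s\alpha|$ on $G^*$. Moreover, a.e.\ in $G$,
\[
\nabla g=V'(\alpha)\int\Big(\cos\alpha-\omega\cdot\frac M{|M|}\Big)(\nabla_zu,-1)\,d\nu_w,
\]
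where $M/|M|$ is read as $0$ on $\{M=0\}$. Where $\beta<\pi$, both $E_w$ and
$\B_\alpha(e_1)$ lie in $\B_\beta(e_1)$ up to null sets. Their symmetric difference
then has measure at most $2(V(\beta)-V(\alpha))$. Thus \eqref{gbound} gives
$g\le2c_k\kappa$ a.e.\ in $G$.

Fix $\delta>0$ and let $\varepsilon_0$ be given by Lemma~\ref{l:gap}. We claim that,
for a.e.\ $w\in G$ with $g(w)\ge\delta$,
\begin{equation}\label{claim}
\eta:=\int\psi\,(\nabla_zu,-1)\,d\nu_w\in K(w)
\quad\text{for every Borel }\psi:\Sp\to[-\varepsilon_0,\varepsilon_0].
\end{equation}
Indeed, the measures $(1\pm\psi)\nu_w$ are positive. By \eqref{means} and
Lemma~\ref{l:gap}, they satisfy the hypothesis of \eqref{jensen}. Adding the two
resulting inequalities and using \eqref{eq1}, we get
\[
\Phi_w(\nabla\alpha+\eta)+\Phi_w(\nabla\alpha-\eta)\le2\int f_u\,d\nu_w=2\Phi_w(\nabla\alpha),
\]
which proves the claim.

These facts and Lemma~\ref{l:mom}(iii) show that
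$\frac{\varepsilon_0}{2c_k}(g-\delta)_+\in\mathcal B$. So this function is constant for
every $\delta>0$, and therefore $g$ is constant. Suppose that $g=\delta>0$. Then
$\kappa\ge\delta/(2c_k)$, and \eqref{claim} holds a.e.\ in $G$. Choosing
$\psi=\varepsilon V'(\alpha(w))$, we find that $\varepsilon\mu\in\mathcal B$ for small
$\varepsilon>0$. But $\mu$ is not constant, since $\partial_t\mu<0$ a.e.\ in $G$. Hence
$g=0$, and \eqref{caps} holds with $p=M/|M|$.

\medskip\noindent\textbf{Step 3:} We show that $p$ is constant.
By \eqref{eq2}, for a.e.\ $w$ we have $\zeta\cdot\nabla p\in\overline{K(w)}$ for all
unit vectors $\zeta\perp p(w)$. The approximate gradient of $\dist(p,e)$ has this
form a.e.\ on $\{p\ne\pm e\}$, and it vanishes a.e.\ on $\{p=\pm e\}$. By
Proposition~\ref{p:caps}, $\varepsilon\dist(p,e)$ therefore satisfies \eqref{B} for
all $e\in\Sp$ and $0<\varepsilon\le1/2$.

Since $\dist(p,e_1)\le\kappa$, the function $\dist(p,e_1)$ equals a constant $c$. If
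$c=0$, then $p=e_1$. If $c>0$, then $\kappa\ge c$, so
$\varepsilon\dist(p,e)\in\mathcal B$ for small $\varepsilon$ and every $e$. All these
functions are constant, and hence so is $p$.
\end{proof}

\subsection{Construction of the weights}
The next proof uses the minimax method of the duality between moduli and plans
\cite{ADS,HKMM}. Its Step~4 is Fan's argument for systems of convex inequalities
\cite{Fan}.

\begin{proposition}\label{p:dual}
Let $\Lambda\in L^1_\mu$ and
$\mathcal B_\Lambda=\{b\in\mathcal B:|\nabla b|\le\Lambda\text{ a.e.}\}$. Every function
in $\mathcal B_\Lambda$ is constant if and only if some weight pair satisfies
\eqref{gen}. If $K=\{0\}$ a.e., this is also equivalent to the condition in
Theorem~\ref{t:rigid}(b).
\end{proposition}

\begin{proof}
We call $\mathcal C_\Lambda(\rho,\gamma)$ the \emph{cost} of a pair. As functions of
the pair, $\mathcal P$ is countably additive, the cost is countably subadditive, and
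both are positively homogeneous.

\medskip\noindent\textbf{Step 1:} We show that \eqref{gen} is sufficient.
Let $b\in\mathcal B_\Lambda$. For a.e.\ $s$ we have $\chi_{\{b>s\}}\in BV_*(G)$, and
$D\chi_{\{b>s\}}$ has the same direction as $Db$. By the coarea formula and
Lemma~\ref{l:rank}(ii),
\[
\int_0^\infty\mathcal P_{\rho,\gamma}(\chi_{\{b>s\}})\,ds
=\mathcal P_{\rho,\gamma}(b)\le\mathcal C_\Lambda(\rho,\gamma)<\infty .
\]
So almost no set $\{b>s\}$ is nontrivial, and $b$ is constant.

\medskip
From now on, assume that $\mathcal B_\Lambda$ contains only constants.

\medskip\noindent\textbf{Step 2:} We introduce a family of test pairs.
Call a pair \emph{elementary} if either $\rho=0$ and $\gamma\in L^1(G)$, or
$\gamma=0$ and
\[
\rho(w,\eta)=\psi(w)\chi_{G_j^{(1)}}(w)\|\eta\|,
\]
where $0\le\psi\in C_c(Q)$ and $\|\cdot\|$ is a seminorm on $\R^{N+1}$. If $K=\{0\}$
a.e., we allow only the Euclidean norm. Elementary pairs have finite cost, because
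$V'(\alpha)$ is bounded away from zero on $G_j$.

We claim that a nonnegative $b\in BV_*(G)$ is constant if
\begin{equation}\label{test}
\mathcal P_{\rho,\gamma}(b)\le\mathcal C_\Lambda(\rho,\gamma)
\quad\text{for all elementary pairs.}
\end{equation}
Indeed, \eqref{test} gives $b\le\kappa$ a.e. For each allowed seminorm it also gives
\[
\|Db\|\le\|D^s\alpha\|+\sup_{\eta\in K_\Lambda(w)}\|\eta\|\,\Le
\qquad\text{as measures on }G^* .
\]
The Euclidean norm yields $|D^sb|\le|D^s\alpha|$, and it yields $\nabla b=0$ if
$K=\{0\}$. In the general case use the seminorms $|e\cdot\eta|$, with $e$ in a
countable dense subset of $\R^{N+1}$. They yield
$\nabla b\in\overline{K_\Lambda(w)}$ a.e., since $K_\Lambda(w)$ is bounded, convex and
symmetric. Hence $b/2\in\mathcal B_\Lambda$, which proves the claim.

\medskip\noindent\textbf{Step 3:} We prove lower semicontinuity and compactness.
Let $\mathcal X=\{b\in BV_*(G):0\le b\le1\}$. We extend its elements by zero and give
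it the topology of $L^1_\loc(Q)$. Applying \eqref{trace} to $b$ and $1-b$, we get
\[
2\|Db\|\mres G_j^{(1)}=\|D(b\chi_{G_j})\|+\|D((1-b)\chi_{G_j})\|-\|D\chi_{G_j}\|
\qquad(b\in\mathcal X).
\]
The functional $g\mapsto\int\psi\,d\|Dg\|$ is lower semicontinuous on $BV_\loc(Q)$
under $L^1_\loc$ convergence. So, for every elementary pair,
$\mathcal P_{\rho,\gamma}$ is finite, convex and lower semicontinuous on $\mathcal X$.

Choose $0\le\psi_j\in C_c(Q)$ such that, on each compact subset of $Q$, $\psi_j=1$ for
all large $j$. Choose $a_j>0$ so small that
\[
\rho_0(w,\eta)=\sum_ja_j\psi_j(w)\chi_{G_j^{(1)}}(w)|\eta|
\]
satisfies $\mathcal C_\Lambda(\rho_0,0)<\infty$. Let $\mathcal K_1,\mathcal K_2,\dots$
list the nonempty sets of the form
\[
\Big\{b\in\mathcal X:\ \mathcal P_{\rho_0,0}(b)\le l,\ \int_G\phi\,b\,dw\ge1\Big\},
\]
where $l\in\mathbb N$ and $\phi$ ranges over a countable dense subset of the functions
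in $L^1(G)$ with zero integral.

Each $\mathcal K_i$ is convex, closed, and contains no constant. By \eqref{trace}, for
each $j$ the functions $b\chi_{G_j}$ with $b\in\mathcal K_i$ are bounded in
$BV_\loc(Q)$. A diagonal argument shows that $\mathcal K_i$ is compact. Every
nonconstant $b\in\mathcal X$ with $\mathcal P_{\rho_0,0}(b)<\infty$ belongs to some
$\mathcal K_i$.

\medskip\noindent\textbf{Step 4:} Given $i$ and $\varepsilon>0$, we find a pair of cost
less than $\varepsilon$ with $\mathcal P_{\rho,\gamma}\ge1$ on $\mathcal K_i$.
If $b\in\mathcal K_i$, then $\varepsilon b$ is not constant, so it violates
\eqref{test}. By compactness and lower semicontinuity, there are elementary pairs
$(\rho_1,\gamma_1),\dots,(\rho_q,\gamma_q)$ and $c>0$ such that the functions
\[
A_l(b)=\varepsilon\mathcal P_{\rho_l,\gamma_l}(b)-\mathcal C_\Lambda(\rho_l,\gamma_l)
\]
satisfy $\max_lA_l\ge c$ on $\mathcal K_i$. The convex set
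\[
\{x\in\R^q:\text{there is $b\in\mathcal K_i$ with $A_l(b)\le x_l$ for all $l$}\}
\]
is therefore disjoint from $(-\infty,c)^q$. Separating these two sets, we find a
convex combination of the $A_l$ that is at least $c$ on $\mathcal K_i$. The same
combination $(\rho,\gamma)$ of the pairs satisfies
$\varepsilon\mathcal P_{\rho,\gamma}\ge\mathcal C_\Lambda(\rho,\gamma)+c$ on
$\mathcal K_i$. It remains to multiply this pair by
$\varepsilon/(\mathcal C_\Lambda(\rho,\gamma)+c)$.

\medskip\noindent\textbf{Step 5:} We conclude.
Apply Step~4 to $\mathcal K_i$ with $\varepsilon=2^{-i-l}$, for all $i,l\ge1$. Let
$(\rho,\gamma)$ be the sum of all these pairs and of $(\rho_0,0)$. Its cost is
finite, and $\mathcal P_{\rho,\gamma}(b)=\infty$ for every nonconstant
$b\in\mathcal X$. This proves \eqref{gen}.

Now suppose that $K=\{0\}$ a.e. The condition in Theorem~\ref{t:rigid}(b) implies
\eqref{gen} for the weight $\rho(w)|\eta|$. Conversely, the weight just constructed
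has the form $\rho(w)|\eta|$. We only have to check that
$\int_{G^*\cap\pae F}\rho\,d\Ha^N<\infty$ forces $\chi_F\in BV_*(G)$. Since the weight
dominates $\rho_0$, the set
\[
Q\cap\pae(F\cap G_j)\subset(G_j^{(1)}\cap\pae F)\cup\pae G_j
\]
then has locally finite $\Ha^N$-measure in $Q$ for every $j$. Federer's criterion
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:general} and~\ref{t:rigid}]
The set $\mathcal B$ is the union of the sets $\mathcal B_\Lambda$, $\Lambda\in L^1_\mu$.
So Theorem~\ref{t:general} follows from Propositions~\ref{p:scalar}
and~\ref{p:dual}. If $f\in\mathscr F'$, then $K=\{0\}$ and $\mathcal B=\mathcal B_0$, and
the same propositions give Theorem~\ref{t:rigid}(b).

For $\Omega=U\times\Sp$ we have $\kappa=\pi$. Then $\gamma$ is integrable and can be
dropped, which gives the equivalence in (a). The last assertion of (a) holds because
$\mathcal E(\mu,\Omega)\subset\mathcal E(\mu,U\times\Sp)$ for every open set $\Omega$ for
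which $\mu$ is admissible.
\end{proof}

\begin{remark}\label{r:coercive}
Suppose that for every compact $A\subset U$ there is $C_A$ such that
$|\xi|\le C_A(1+f(w,\xi,s))$ for $z\in A$. Then $|\xi|\le C_A(s+\Phi_w(\xi,-s))$ for
$s>0$. Applying this to $\nabla\alpha\pm\eta$ with $\eta\in K(w)$, we get
\[
|\eta|\le(1+C_A)|\partial_t\alpha|+C_A\Phi_w(\nabla\alpha).
\]
As $\mathcal J(v_\mu)<\infty$, the function $\Lambda(w)=\sup_{K(w)}|\eta|$ belongs to
$L^1_\mu$. For this choice $K_\Lambda=K$ and $\mathcal B_\Lambda=\mathcal B$, so no other
$\Lambda$ has to be considered.
\end{remark}

\subsection{Regular profiles}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
Let $T(z,\theta)=(z,v(z,\theta))$. Since $v$ is of class $C^1$,
\[
G_j^{(1)}=\{v(z,\pi-\delta_j)<t<v(z,\delta_j)\},
\]
so $G^*$ is open. As $v$ is monotone in $\theta$, the map $T$ is a $C^1$
diffeomorphism from $O$ onto an open subset of $G^*$, with inverse
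$(z,t)\mapsto(z,\alpha(z,t))$, and $T^{-1}(T(O))=O$. By Sard's lemma in one variable,
$G^*\setminus T(O)$ is negligible.

We claim that the functions $b\in BV_*(G)$ with $|Db|\le|D^s\alpha|$ are exactly the
bounded functions that equal a constant $b_i$ a.e.\ on each $T(O_i)$, with
\begin{equation}\label{graph}
|b_i-b_j|\le\ell_{ij}\quad\text{for all }i,j.
\end{equation}
Note that \eqref{graph} is equivalent to the same condition with $L_{ij}$ in place
of $\ell_{ij}$.

\medskip\noindent\textbf{Step 1:} We show that $|Db|\le|D^s\alpha|$ implies
\eqref{graph}. On the connected open set $T(O_i)$ the function $\alpha$ is $C^1$, so
$b$ equals a constant $b_i$ there. By Lemma~\ref{l:rank}, $b$ satisfies \eqref{lip}.
Since $\alpha$ is continuous on $T(O)$, it follows that
$|b_i-b_j|\le|\theta-\theta'|$ whenever $(z,\theta)\in O_i$ and $(z,\theta')\in O_j$.

\medskip\noindent\textbf{Step 2:} We prove the converse.
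Given a bounded family satisfying \eqref{graph}, define
\[
\hat b(z,\theta)=\min\Big\{\sup_ib_i,\ 
\inf\{b_i+|\theta-\theta'|:i\ge 1,\ (z,\theta')\in O_i\}\Big\}.
\]
This function is bounded, upper semicontinuous, $1$-Lipschitz in $\theta$, and equal
to $b_i$ on $O_i$. Let $\psi\in C_c^\infty(G^*)$. Then $\Psi=\psi\circ T$ is of class
$C^{1,1}$, has compact support in $U\times(0,\pi)$, and satisfies
\[
(\partial_t\psi\circ T)\,\partial_\theta v=\partial_\theta\Psi,\qquad
(\nabla_z\psi\circ T)\,\partial_\theta v
=\nabla_z(\Psi\,\partial_\theta v)-\partial_\theta(\Psi\nabla_zv)\quad\text{a.e.}
\]
The Lipschitz function $\Psi\,\partial_\theta v$ vanishes outside $O$, and in
particular on each $\partial O_i$. Its gradient is therefore zero a.e.\ outside $O$
and has zero integral over each $O_i$. Hence
$\int\hat b\,\nabla_z(\Psi\,\partial_\theta v)\,dz\,d\theta=0$. Changing variables and
integrating by parts in $\theta$, we obtain
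\[
-\int_{G^*}b\,\nabla\psi\,dw=\int\hat b\,(\nabla\psi\circ T)\,\partial_\theta v\,dz\,d\theta
=\int\Psi\,\partial_\theta\hat b\,(\nabla_zv,-1)\,dz\,d\theta .
\]
So, in the open set $G^*$, the distributional derivative of $b$ satisfies
\begin{equation}\label{push}
|Db|\le T_\#\big((1-\chi_O)\,|(\nabla_zv,-1)|\,dz\,d\theta\big).
\end{equation}

The right-hand side is finite on $G_j^{(1)}\cap(A\times\R)$ for compact $A\subset U$.
Put $d_j=\min\{t-v(z,\pi-\delta_j),\,v(z,\delta_j)-t\}$. As $l\to\infty$, the functions
$b\min\{1,(l\,d_j-1)_+\}$ stay bounded in $BV_\loc(Q)$ and converge a.e.\ to
$b\chi_{G_j}$. Thus $b\in BV_*(G)$.

On $G^*$, the measure in \eqref{push} is concentrated on the null set
$G^*\setminus T(O)$. It is also absolutely continuous with respect to
$m=T_\#(V'(\theta)\,dz\,d\theta)$. Hence $|Db|\ll m^s$. Since \eqref{graph} implies
\eqref{lip}, Lemma~\ref{l:rank} gives $|Db|\le|D^s\alpha|$. This proves the claim.

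\medskip\noindent\textbf{Step 3:} We conclude.
Apply the claim to the functions $\dist(p,e)$ in Theorem~\ref{t:ext}. This gives the
description of the extremals, with $p=p_i$ on $T(O_i)$.

By Proposition~\ref{p:scalar}, rigidity fails in $\Omega$ if and only if there is a
nonconstant family with $|b_i-b_j|\le L_{ij}$ and $0\le b_i\le\kappa_i$. The largest
family satisfying these inequalities is $b_i^*=\inf_j(L_{ij}+\kappa_j)$. If $L\equiv0$
or $b^*\equiv0$, all such families are constant.

Suppose instead that $L_{i_0j_0}>0$ for some $i_0,j_0$ and that $b^*\not\equiv0$. If
$b^*$ is nonconstant, rigidity fails. If $b^*\equiv c>0$, then
$b_i=\min\{c,L_{i_0i}\}$ is a nonconstant family of the required kind. Finally, for
$\Omega=U\times\Sp$ we have $b^*\equiv\pi$, so rigidity is equivalent to $L\equiv0$.
\end{proof}

\end{document}
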